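\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Small gaps between consecutive simple zeta zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11M06, 11M26.}
\keywords{Riemann zeta-function, simple zeros, small gaps, mollified moments}
\maketitle

\section{Introduction}

The Riemann hypothesis (RH) is in force in everything that follows. List the ordinates $\gamma>0$ of the zeros $\rho=\frac12+i\gamma$ of $\zeta(s)$ in non-decreasing order, each repeated according to its multiplicity $m(\gamma)$, and let $\gamma^+$ be the successor of $\gamma$ in this list. There are $N(T)\sim\frac{T}{2\pi}\log T$ ordinates up to height $T$, so their average spacing is $2\pi/\log T$.

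\smallskip

Following Bui, Goldston, Milinovich, and Montgomery \cite{BGMM}, we call $\gamma^+-\gamma$ a \emph{spacing}, and a \emph{gap} if it is not zero. Put
\[
\mu=\liminf_{\gamma\to\infty}\,(\gamma^+-\gamma)\frac{\log\gamma}{2\pi},\qquad
D(\lambda,T)=\frac1{N(T)}\sum_{\substack{0<\gamma\le T\\ \gamma^+-\gamma\le 2\pi\lambda/\log T}}1,
\]
and let $\mu_D$ be the infimum of those $\lambda$ for which $\liminf_{T\to\infty}D(\lambda,T)>0$. Define $\mu_d$, $D_d$, $\mu_{D_d}$ in the same way using only the $\gamma$ with $\gamma^+>\gamma$. Define $\mu_s$, $D_s$, $\mu_{D_s}$ using only the $\gamma$ with
\[
m(\gamma)=m(\gamma^+)=1 .
\]
All six constants are conjectured to vanish. The largest is $\mu_{D_s}$, so a bound for it is a bound for the other five.

\smallskip

Much is known about spacings. Montgomery's pair correlation method \cite{M72} gives $\mu\le0.6039$, by work of Chirre, Gon\c{c}alves, and de Laat \cite{CGdL}, and it is shown in \cite{BGMM} that it also gives $\mu_D\le 0.6039$. Lamzouri \cite{La} has recently used pair correlation to obtain positive proportions without RH. The method of Montgomery and Odlyzko \cite{MO} was refined by several authors, and Inoue \cite{In} reached $\mu<0.50895$. The present record, $\mu\le\frac12$, was found independently by Bondarenko and Heap \cite{BH} and by Durkan and Pearce-Crump \cite{DPC}, and the latter authors also prove that
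\begin{equation}\label{half}
\mu_D\le\tfrac12 .
\end{equation}

\smallskip

The spacings found in these papers might all come from multiple zeros. For gaps, it is proved in \cite{BGMM} that $\mu_d\le0.991$, and that $\gg T\exp(-C\log T/\log\log T)$ such gaps occur in $[T,2T]$. The proof finds a sign change of Hardy's function just beyond a simple zero. A sign change may be a triple zero, and the authors point out that their argument does not show both zeros to be simple. As far as we know, it has remained open whether $\mu_s<1$. Our main result settles this, and does so for a positive proportion of the zeros.

\begin{theorem}\label{th1}
Assume RH. There is a constant $\eps_0>0$ such that, for all large $T$, there are $\gg T\log T$ ordinates $\gamma\in(T,2T]$ with
\[
m(\gamma)=m(\gamma^+)=1\qquad\text{and}\qquad \eps_0<(\gamma^+-\gamma)\frac{\log T}{2\pi}<0.96 .
\]
In particular, $\mu_{D_s}\le0.96$.
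\end{theorem}

The new ingredient is a fourth-order differential inequality for functions with four nearby zeros. It supplies a correction term which makes the statistic of \cite{BGMM} nonnegative whenever a simple zero is followed by a cluster, whatever the multiplicities in the cluster may be. The correction is quadratic in $\zeta$, so its mollified mean is known, and this mean turns out to be small.

\smallskip

The proportion in \eqref{half} is left unspecified in \cite[Theorem 2]{DPC}. Our second result shows that it is at least a fixed power of the distance from $\frac12$.

\begin{theorem}\label{th2}
Assume RH, and let $\eta>0$. Then, for $0<\eps\le\frac12$,
\[
\liminf_{T\to\infty}D(\tfrac12+\eps,T)\gg_\eta\eps^{4+\eta}.
\]
\end{theorem}

Hence Theorem \ref{th1} can be improved if multiple zeros are rare.

\begin{corollary}\label{cor1}
Assume RH, and let $\beta$ be the upper density of the $\gamma$ with $m(\gamma)>1$ in the list of ordinates. Then $\mu_{D_s}\le\frac12+O_\eta(\beta^{1/(4+\eta)})$ for every $\eta>0$.
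\end{corollary}

One would like to have $\mu_{D_s}\le\frac12$ on RH alone, and we have not been able to prove this. Nor do we prove $\mu_D<\frac12$. The half-integer model of Lagarias and Rodgers \cite{LR} shows that the known band-limited correlations of the zeros do not suffice for that.

\section{A criterion for two simple zeros and the proof of Theorem \ref{th1}}

From now on $T$ is large, $L=\log T$, and $\nu(n)=(\log n)/L$. Hardy's function $Z(t)=\chi(\frac12+it)^{-1/2}\zeta(\frac12+it)$, where $\zeta(s)=\chi(s)\zeta(1-s)$, is real for real $t$. For $T<\gamma\le2T$ we write
\[
z_\gamma(x)=Z\Big(\gamma+\frac{2\pi x}{L}\Big).
\]
Let $\kappa=0.96$, $\phi=\pi\kappa/6$, and $\ell=(6/\pi)\tan\phi$, and set
\[
\mathcal D=\Big(\frac{d^2}{dx^2}+\frac{\pi^2}9\Big)\Big(\frac{d^2}{dx^2}+\pi^2\Big),\qquad
W(x)=\frac{\ell^6\cos^4\phi}{19200}\,\cos^8\Big(\frac{\pi x}3-\phi\Big).
\]

\begin{proposition}\label{prop1}
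Let $z$ be real-valued and real-analytic on $[0,\kappa]$. Suppose that $z(0)=0$ and that $z$ has at least three zeros in $(0,\kappa)$, counted with multiplicity. Then
\[
F(z):=z'(0)\,z(\kappa)+\int_0^\kappa\big(\mathcal Dz(x)\big)^2\,W(x)\,dx\ \ge\ 0 .
\]
\end{proposition}

The first term of $F(z_\gamma)$ is the statistic of \cite{BGMM}. Applying an inequality of Wirtinger type to $Z(t)$ is an idea of Hall \cite{Hall}, who used it to find large gaps. We average $F(z_\gamma)$ with the weight $|M(\rho)|^2$, where
\begin{equation}\label{M}
M(s)=\sum_{n\le T^\vartheta}\frac{\mu(n)\,P(\vartheta-\nu(n))}{n^s}.
\end{equation}
Here $\mu(n)$ is the M\"obius function, $0<\vartheta<\frac12$, and $P(r)$ is a complex polynomial with $P(0)=0$.

\smallskip

A positive proportion requires moment bounds that lose no power of $L$. Part (b) of the next proposition is needed only for Theorem \ref{th2}.

\begin{proposition}\label{prop2}
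Assume RH.

\textup{(a)} Let $G(\gamma)=|M(\rho)|\max_{|\alpha|\le15}|\zeta(\rho+\alpha/L)|$. There is an absolute constant $J\in\mathbb N$ such that, if $r^J$ divides $P(r)$, then
\[
\sum_{T<\gamma\le2T}G(\gamma)^4\ll_P TL .
\]

\textup{(b)} Let $\pi\le hL\le2\pi$. Let $H(\gamma)$ be the supremum of $|Z(\tau+h)/Z(\tau)|$ over the points $\tau$ of the circle $|\tau-\gamma|=h/2$ that are at distance at least $h/2$ from every ordinate. Then, for every $q\ge1$,
\[
\sum_{T<\gamma\le2T}H(\gamma)^q\ll_q TL .
\]
\end{proposition}

\begin{proposition}\label{prop3}
Assume RH. There are $\vartheta\in(0,\frac12)$ and a polynomial $P(r)$ divisible by $r^J$ such that, for all large $T$,
\[
\sum_{T<\gamma\le2T}F(z_\gamma)\,|M(\rho)|^2\le-\frac1{50}\cdot\frac{TL}{2\pi}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that $F(z_\gamma)<0$. Then $z_\gamma'(0)z_\gamma(\kappa)<0$. So $\gamma$ is simple, and $z_\gamma$ has an odd number of zeros in $(0,\kappa)$, counted with multiplicity. By Proposition \ref{prop1} this number is less than three, so it is one. Therefore $\gamma^+$ is simple and $\gamma^+-\gamma<2\pi\kappa/L$.

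Take $M$ as in Proposition \ref{prop3}. By Stirling's formula, $z_\gamma(x)M(\rho)\ll G(\gamma)$ for complex $|x|\le2$. Cauchy's estimates then give
\[
-F(z_\gamma)|M(\rho)|^2\le|z_\gamma'(0)z_\gamma(\kappa)|\,|M(\rho)|^2\ll G(\gamma)^2 .
\]
If $\gamma^+-\gamma\le2\pi\eps_0/L$ with $\eps_0<1$, then $|z_\gamma'(0)|\le\eps_0\max_{[0,1]}|z_\gamma''|$ by Rolle's theorem, and the bound improves to $O(\eps_0G(\gamma)^2)$. Let $\mathcal G$ be the set of ordinates described in the theorem. Proposition \ref{prop3}, Cauchy's inequality, and Proposition \ref{prop2}(a) yield
\[
TL\ll\eps_0\sum_{T<\gamma\le2T}G(\gamma)^2+\sum_{\gamma\in\mathcal G}G(\gamma)^2\ll\eps_0TL+(TL\,|\mathcal G|)^{1/2}.
\]
For small enough $\eps_0$ this gives $|\mathcal G|\gg TL$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
We begin with the operator $d^4/dx^4$. Let $f$ be real and smooth on $[0,1]$, with $f(0)=0$ and with zeros $u_1,u_2,u_3\in(0,1)$, repetitions being allowed up to multiplicity. We claim that
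\begin{equation}\label{model}
-f'(0)f(1)\le\frac1{19200}\int_0^1f^{(4)}(y)^2\,dy .
\end{equation}
Newton's formula, in terms of divided differences, reads
\[
f(x)=x(x-u_1)(x-u_2)(x-u_3)\,d(x),\qquad d(x)=f[0,x,u_1,u_2,u_3].
\]
With $\Pi=\prod_ju_j(1-u_j)$, it follows that
\begin{equation}\label{newton}
-f'(0)f(1)=\Pi\,d(0)\,d(1)\le\Pi\,\Big(\frac{d(0)+d(1)}2\Big)^2 .
\end{equation}
Let $U=\sum_jt_ju_j$, where $(t_1,t_2,t_3)$ is uniformly distributed on the simplex $t_j\ge0$, $\sum_jt_j=1$. The Hermite--Genocchi formula states that $g[u_1,u_2,u_3]=\mathbb E\,g[U,U,U]$ for smooth $g$. Taking $g(v)=f[0,x,v]$ gives $d(x)=\mathbb E\,f[0,x,U,U,U]$. Taking $g(v)=1/v$ gives $\mathbb E\,U^{-3}=(u_1u_2u_3)^{-1}$, whence
\begin{equation}\label{EU}
\mathbb E\,U^{-1}\le(u_1u_2u_3)^{-1/3}.
\end{equation}
For $x\in\{0,1\}$ we have $24f[0,x,U,U,U]=\int_0^1B_xf^{(4)}$, where the Peano kernels are the B-splines
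\[
B_0(y)=\frac{12\,y^2\max(U-y,0)}{U^4},\qquad B_1(y)=4\min\Big(\frac yU,\frac{1-y}{1-U}\Big)^3 .
\]
They satisfy $\int B_0^2=48/(35U)$, $\int B_1^2=16/7$, and $\int B_0B_1=8/7$. So
\[
\int_0^1\Big(\frac{B_0+B_1}2\Big)^2dy=\frac{12}{35U}+\frac87 .
\]
By \eqref{EU},
\[
\Pi\ \mathbb E\Big(\frac{12}{35U}+\frac87\Big)\le\frac{12}{35}\max_{0\le u\le1}u^2(1-u)^3+\frac87\cdot\frac1{64}=\frac{12}{35}\cdot\frac{108}{3125}+\frac1{56}<0.03 .
\]
Since $0.03/24^2=1/19200$, Cauchy's inequality applied to \eqref{newton} proves \eqref{model}. On an interval of length $\ell$, the constant becomes $\ell^6/19200$.

\smallskip

Now put $\psi=\pi x/3-\phi$ and $y=(3/\pi)\tan\psi$. This maps $[0,\kappa]$ onto $[-\ell/2,\ell/2]$, with $dy=\cos^{-2}\psi\,dx$. Define $f$ by $z(x)=f(y)\cos^3\psi$, so that the zeros of $f$ and $z$ correspond, with their multiplicities. Then
\[
f^{(4)}(y)=\cos^5\psi\cdot\mathcal Dz(x),
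\]
which is a case of Bol's identity. Indeed, both sides are fourth-order linear differential operators applied to $z$, both have leading coefficient $\cos^5\psi$, and both annihilate $e^{\pm i\psi}$ and $e^{\pm3i\psi}$. Finally, $z'(0)=f'(-\ell/2)\cos\phi$ and $z(\kappa)=f(\ell/2)\cos^3\phi$. Hence
\[
-z'(0)z(\kappa)\le\frac{\ell^6\cos^4\phi}{19200}\int_{-\ell/2}^{\ell/2}f^{(4)}(y)^2\,dy=\int_0^\kappa(\mathcal Dz)^2\,W\,dx .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop2}}

We use three known estimates. First, let $n(t,k)=N(t+2\pi k/L)-N(t)$. By \cite[Lemma 2]{BGMM}, for each $k\in\mathbb N$ and large $T$,
\begin{equation}\label{count}
\int_0^{4T}n(t,k)^{2k}\,dt\le(Ck)^{2k}\,T
\end{equation}
with $C$ absolute. Second, by \cite[Lemma 3]{So09}, if $X^k\le T/L$ then
\begin{equation}\label{sound}
\int_T^{2T}\Big|\sum_{p\le X}\frac{a(p)}{p^{1/2+it}}\Big|^{2k}dt\ll k!\,T\Big(\sum_{p\le X}\frac{|a(p)|^2}p\Big)^k .
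\end{equation}
Third, let $t>2$, $4\le x\le t^2$, and $\sigma\ge\sigma_1=\frac12+1/\log x$. Selberg's formula for $\zeta'/\zeta$ on RH \cite[\S14.21]{T}, integrated from $\sigma$ to $\infty$, gives
\begin{equation}\label{selberg}
\log\zeta(\sigma+it)=\sum_{2\le n<x^2}\frac{\Lambda_x(n)}{n^{\sigma+it}\log n}+O\Big(\frac{\log t}{\log x}+|E(t)|\Big),
\end{equation}
where $0\le\Lambda_x(n)\le\Lambda(n)$ and $E(t)=(\log x)^{-1}\sum_{n<x^2}\Lambda_x(n)n^{-\sigma_1-it}$.

\smallskip

Write $\zeta_t(w)=\zeta(\frac12+it+w/L)$. The following lemma finds an abscissa, depending on $t$, beyond which $\zeta_t$ is well behaved. Variable abscissae go back to Selberg, and Soundararajan \cite{SoM} uses them for integrals of $1/\zeta$.

\begin{lemma}\label{lem1}
Assume RH, and let $A\ge1$. There is a $\delta=\delta(A)>0$ and, for large $T$, a measurable function $Y=Y(t)$ on $[T/2,3T]$ with the following properties. We have $100\le Y\le\frac45L$, $20Y\le e^{\delta Y}$, and
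\begin{equation}\label{expY}
\int_{T/2}^{3T}e^{AY(t)}\,dt\ll_AT .
\end{equation}
For an absolute constant $C_1$,
\begin{equation}\label{logbound}
|\log\zeta_t(w)-\log\zeta_t(Y)|\le C_1\Re w
\end{equation}
throughout $\mathcal U_t=\{\Re w\ge Y,\ |\Im w|\le e^{\delta\Re w}\}\cup\{\Re w\ge\frac45L\}$.
\end{lemma}

\begin{proof}
Let $\delta<\frac1{10}$ be small, and let $k_*$ be a power of $2$ that is large in terms of $\delta$. For each power of two $k$ with $k_*\le k\le L/6$, put $x=T^{1/(4k)}>4$ and
\[
\mathcal R_k=\{5k\le\Re w\le10k,\ |\Im w|\le e^{10\delta k}\},\qquad \Delta(w)=\log\zeta_t(w)-\log\zeta_t(5k).
\]
Let $w$ lie within distance $1$ of $\mathcal R_k$. Then $\Re w\ge4k$ and $|\Im w|\le\sqrt T$, so \eqref{selberg} gives
\[
|\Delta(w)|\le|D_w(t)|+C_2\big(k+|E(t)|+|E(t+\Im w/L)|\big)
\]
with $C_2$ absolute, where
\[
D_w(t)=\sum_{2\le n<x^2}\frac{\Lambda_x(n)}{n^{1/2+it}\log n}\big(e^{-w\nu(n)}-e^{-5k\nu(n)}\big).
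\]
The last factor has modulus at most $\min(2,e^{11\delta k}\nu(n))$, and
\[
\sum_{p\le T}\frac{\min(2,e^{11\delta k}\nu(p))^2}p\ll\delta k,\qquad\sum_{p<x^2}\frac{\log^2p}{p\log^2x}\ll1\le\delta k .
\]
In $D_w$ and $E$, we apply \eqref{sound} separately to the primes and to their squares. Higher powers contribute $O(1)$. Thus, for an absolute $C_3$,
\[
\int_{T/2}^{3T}\max\big(|\Delta(w)|-C_2k,\,0\big)^{2k}\,dt\le T\,(C_3\delta k^2)^k .
\]
The integrand is subharmonic in $w$, so its maximum on $\mathcal R_k$ is at most its area integral over the $1$-neighborhood of $\mathcal R_k$. Let $\mathcal E_k$ be the set of $t$ for which $\max_{\mathcal R_k}|\Delta|>(C_2+1)k$. If $\delta$ is small enough in terms of $A$, we conclude that
\[
\operatorname{meas}\mathcal E_k\ll T\,k\,e^{10\delta k}(C_3\delta)^k\ll Te^{-11Ak}.
\]

Let $k_0=k_0(t)\ge k_*$ be the least power of $2$ such that $t$ lies in none of the sets $\mathcal E_k$ with $k\ge k_0$. Define $Y=\min(5k_0,\frac45L)$. If $k_0>k_*$ then $t\in\mathcal E_{k_0/2}$, and \eqref{expY} follows.

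For $\Re w\ge\frac45L$ we have $\log\zeta_t(w)\ll1$. This proves \eqref{logbound} when $Y=\frac45L$, and in the other case it reduces us to $\Re w\le\frac45L$. The largest $k$ exceeds $L/12$, so this part of $\mathcal U_t$ is covered by the boxes $\mathcal R_k$ with $k\ge k_0$. The boxes $\mathcal R_k$ and $\mathcal R_{2k}$ share the point $10k$. Summing the bounds $(C_2+1)k$ along the chain of boxes from $Y$ to $w$ gives \eqref{logbound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
The constants in the exponents $O(Y)$ below are absolute. On RH, the modulus of the completed zeta-function at $\frac12+it+w/L$ is even in $\Re w$ and increases with $|\Re w|$. We compare $w$ with $20Y+i\Im w$, and use Stirling's formula and \eqref{logbound}, to obtain
\begin{equation}\label{upper}
|\zeta_t(w)|\le e^{O(Y)}|\zeta_t(Y)|\qquad(|w|\le20Y).
\end{equation}

Let $\gamma-2\pi/L\le t<\gamma$, and put $w_\gamma=i(\gamma-t)L$. By Perron's formula,
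\[
M(\rho)=\sum_{j\ge J}\frac{P^{(j)}(0)}{2\pi i}\int_{\Re w=4L/5}\frac{e^{\vartheta(w-w_\gamma)}}{\zeta_t(w)\,(w-w_\gamma)^{j+1}}\,dw .
\]
By RH we may move the contour to the curve
\[
\Re w=\min\big(Y+\delta^{-1}\log(1+|v|),\ \tfrac45L\big),\qquad v=\Im w,
\]
which lies in $\mathcal U_t$. By \eqref{logbound}, the integrand there is
\[
\ll|\zeta_t(Y)|^{-1}\,e^{(C_1+1)Y}\,(1+|v|)^{(C_1+1)/\delta-J-1}.
\]
If $J\ge(C_1+1)/\delta+1$, this and \eqref{upper} give
\begin{equation}\label{GY}
G(\gamma)\ll_{P,A}e^{O(Y(t))}.
\end{equation}

Next, by \eqref{upper} and Jensen's formula, $\zeta_t$ has $O(Y)$ zeros $w'$ with $|w'-Y|\le4Y$. Landau's lemma \cite[\S3.9, Lemma $\alpha$]{T} gives
\[
\frac{\zeta_t'}{\zeta_t}(w)=\sum_{w'}\frac1{w-w'}+O(1)\qquad(|w|\le Y).
\]
Let $w=i(\tau-t)L$ with $\tau$ as in part (b), so that $|w-w'|\ge hL/2$ for every $w'$. Integrating and exponentiating, we get
\[
\Big|\frac{\zeta_t(w+ihL)}{\zeta_t(w)}\Big|\ll\prod_{w'}\Big|1+\frac{ihL}{w-w'}\Big|\le3^{O(Y)} .
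\]
By Stirling's formula, it follows that
\begin{equation}\label{HY}
H(\gamma)\le e^{O(Y(t))}.
\end{equation}

Suppose now that $0\le X(\gamma)\ll e^{C_4Y(t)}$ whenever $\gamma-2\pi/L\le t<\gamma$. Averaging over these $t$ and summing over $\gamma$, we find that
\[
\sum_{T<\gamma\le2T}X(\gamma)^q\ll L\int_{T/2}^{3T}n(t,1)\,e^{qC_4Y(t)}\,dt\ll TL,
\]
by Cauchy's inequality, \eqref{count}, and \eqref{expY} with $A=2qC_4$. We apply this to \eqref{GY} and \eqref{HY}. In part (a) we have $q=4$, so $A$, $\delta$, and $J$ are absolute.
\end{proof}

\section{Proof of Proposition \ref{prop3}}

For $q(b)=e^{-ab}Q(b)$, with $a\in\mathbb C$ and $Q$ a polynomial, put
\[
\zeta[q](s)=Q\Big(-\frac d{da}\Big)\,\zeta\Big(s+\frac aL\Big).
\]
Also put $\cov(f_1,f_2)=\int f_1\overline{f_2}-\int f_1\int\overline{f_2}$. In this section, integrals without limits are over $[0,1]$. The following mean value is due to Conrey, Ghosh, and Gonek \cite{CGG87}. We quote it from \cite[Theorem 4]{BGMM}, where it is obtained from the work of Heap, Li, and Zhao \cite{HLZ}; see also \cite{BHB,CGG98}.

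\begin{theorem}[Conrey--Ghosh--Gonek]\label{cgg}
Assume RH. Let $M$ be as in \eqref{M} with $0<\vartheta<\frac12$, and let $q_1,q_2$ be fixed. Write $g_u(r)=P(\vartheta r+\vartheta u)$ and $q_{j,u}(b)=q_j(b+\vartheta u)$. Then
\[
\sum_{T<\gamma\le2T}\zeta[q_1](\rho)\,\overline{\zeta[q_2](\rho)}\,|M(\rho)|^2=\big(I(q_1,q_2)+o(1)\big)\frac{TL}{2\pi},
\]
where
\begin{align*}
I(q_1,q_2)=\frac{\partial^2}{\partial u\,\partial v}\bigg\{&\Big(\frac1\vartheta\int g_u\overline{g_v}+\int g_u\int\overline{g_v}\Big)\cov(q_{1,u},q_{2,v})\\
&+\int g_u\int\overline{g_v}\ \Big(q_1(0)-\int q_{1,u}\Big)\overline{\Big(q_2(0)-\int q_{2,v}\Big)}\bigg\}\bigg|_{u=v=0}.
\end{align*}
\end{theorem}

To carry out the differentiation, let $A=\int_0^\vartheta P(r)\,dr$ and $B=P(\vartheta)$, and put
\[
k_j(r,b)=P'(r)q_j(b)+P(r)q_j'(b),\qquad K_j=Bq_j+Aq_j',\qquad E_j=Bq_j(0)-\int K_j .
\]
The derivative of $g_u(r)q_{j,u}(b)$ at $u=0$ is $\vartheta k_j(\vartheta r,b)$, and so
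\begin{equation}\label{gram}
I(q_1,q_2)=\int_0^\vartheta\cov\big(k_1(r,\cdot),k_2(r,\cdot)\big)\,dr+\cov(K_1,K_2)+E_1\overline{E_2}.
\end{equation}
We shall express everything in terms of $A$, $B$, $y=\pi\kappa$, and
\[
n_0=\int_0^\vartheta|P|^2+|A|^2,\qquad n_1=\Im\Big(\int_0^\vartheta P\overline{P'}+A\overline B\Big),\qquad n_2=\int_0^\vartheta|P'|^2+|B|^2 .
\]

\begin{proof}[Proof of Proposition \ref{prop3}]
Suppose that $r^J$ divides $P(r)$. By Stirling's formula there is a number $c_\gamma$ of modulus $1$ such that
\[
z_\gamma(x)=c_\gamma\,e^{\pi ix}\,\zeta(\rho+2\pi ix/L)\big(1+O(1/L)\big)\qquad(|x|\le2).
\]
Take $Q(b)=b(b-\frac13)(b-\frac23)(b-1)$. By Cauchy's estimates and $\zeta(\rho)=0$, for $0\le x\le\kappa$ we have
\begin{align*}
z_\gamma(\kappa)M(\rho)&=c_\gamma\,e^{iy}\,\zeta[e^{-2iyb}](\rho)\,M(\rho)+O(G(\gamma)/L),\\
z_\gamma'(0)M(\rho)&=-2\pi i\,c_\gamma\,\zeta[b](\rho)\,M(\rho)+O(G(\gamma)/L),\\
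\mathcal Dz_\gamma(x)M(\rho)&=(2\pi)^4c_\gamma\,e^{\pi ix}\,\zeta[Q(b)e^{-2\pi ixb}](\rho)\,M(\rho)+O(G(\gamma)/L).
\end{align*}
The left-hand sides are $O(G(\gamma))$. So, by Proposition \ref{prop2}(a), the error terms contribute $O(T)$ to our sum.

\smallskip

Since $z_\gamma'(0)$ is real, the first term of $F$ contributes $(S_1+o(1))TL/2\pi$, where $S_1=2\pi ie^{iy}I(q_1,q_2)$ with $q_1=e^{-2iyb}$ and $q_2=b$. Let $j(y)=(\sin y-y\cos y)/y^2$. Then
\begin{gather*}
k_1=(P'-2iyP)q_1,\qquad K_1=(B-2iyA)q_1,\qquad k_2=P'b+P,\qquad K_2=Bb+A,\\
\cov(q_1,b)=-\tfrac i2e^{-iy}j(y),\qquad e^{iy}E_1=-yj(y)B+i(B+2A)\sin y,\qquad E_2=-\tfrac12(B+2A).
\end{gather*}
We insert these in \eqref{gram} and use $\Re\int_0^\vartheta P\overline{P'}=\frac12|B|^2$. The imaginary parts cancel, leaving
\begin{equation}\label{S1}
S_1=\pi j(y)\big(n_2+2yn_1+2y\Im(A\overline B)\big)+\pi|B+2A|^2\sin y .
\end{equation}

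\smallskip

For the second term of $F$, take $q_1=q_2=Q(b)e^{-2\pi ixb}$. Here
\[
k_1=e^{-2\pi ixb}\big((P'-2\pi ixP)Q+PQ'\big),\qquad K_1=e^{-2\pi ixb}\big((B-2\pi ixA)Q+AQ'\big),
\]
and $E_1=-\int K_1$ because $Q(0)=0$. Moreover
\[
\int Q^2=\frac1{17010},\qquad\int Q'^2=\frac{100}{17010},\qquad\int QQ'=0 .
\]
Hence \eqref{gram} gives
\[
I(q_1,q_1)\le\int_0^\vartheta\!\int|k_1|^2\,db\,dr+\int|K_1|^2=\frac{100n_0+n_2+4\pi n_1x+4\pi^2n_0x^2}{17010}.
\]
The right-hand side is a convex quadratic in $x$, while $W(x)$ is a decreasing function of $|x-\kappa/2|$ on $[0,\kappa]$. So its mean with weight $W$ is at most its unweighted mean. Proposition \ref{prop2}(a) lets us use dominated convergence in $x$. The second term of $F$ therefore contributes at most $(S_2+o(1))TL/2\pi$, where
\begin{equation}\label{S2}
S_2=\frac{(2\pi)^8}{17010}\Big(100n_0+n_2+2yn_1+\frac43y^2n_0\Big)\int_0^\kappa W(x)\,dx .
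\end{equation}

\smallskip

Among functions with $P(0)=0$, the expressions \eqref{S1} and \eqref{S2} depend continuously on $\vartheta$ and on $P'\in L^2[0,\frac12]$. The polynomials divisible by $r^{J-1}$ are dense in that space. It is therefore enough to show that $S_1+S_2<-\frac1{50}$ for
\[
\vartheta=\tfrac12,\qquad P(r)=e^{2\pi ir}-1+\tau r,\qquad\tau=1.1-0.3i .
\]
For this choice $A=\frac\tau8-\frac12+\frac i\pi$, $B=\frac\tau2-2$, and
\begin{gather*}
\int_0^{1/2}|P|^2=1+\frac{|\tau|^2}{24}+\frac{\Im\tau}{2\pi}-\Big(\frac14+\frac1{\pi^2}\Big)\Re\tau,\\
\Im\int_0^{1/2}P\overline{P'}=\frac{2\Re\tau}\pi-\pi,\qquad\int_0^{1/2}|P'|^2=2\pi^2+\frac{|\tau|^2}2-4\Re\tau .
\end{gather*}
To five decimal places,
\begin{gather*}
n_0=0.83023,\qquad n_1=-2.90286,\qquad n_2=18.11421,\\
\Im(A\overline B)=-0.46155,\qquad|B+2A|^2=4.90006,\\
y=3.01593,\qquad\pi j(y)=1.07674,\qquad\pi\sin y=0.39375,\\
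\ell^6\cos^4\phi=0.79004,\qquad\int_0^\kappa\cos^8\Big(\frac{\pi x}3-\phi\Big)dx=0.71081 .
\end{gather*}
The bracket in \eqref{S1} is $-2.1794\ldots$, and the bracket in \eqref{S2} is $93.69\ldots$. Thus
\[
S_1<-0.417\qquad\text{and}\qquad S_2<0.392,
\]
and $S_1+S_2<-0.025$, as required.
\end{proof}

{\sc Remark}. The frequencies in $\mathcal D$ are chosen to make $\int Q^2$ and $\int Q'^2$ small. Their equal spacing is what permits the change of variable in Proposition \ref{prop1}. The weight $W$ has not been optimized.

\section{Proofs of Theorem \ref{th2} and Corollary \ref{cor1}}

The main term in this section comes from \cite{BH,DPC}: a quotient of shifted zeta-functions is tested against a M\"obius resonator, from which, as in \cite{DPC}, the small primes are removed. To make the argument quantitative, we estimate the residues at close zeros by Proposition \ref{prop2}(b), and we build a resonator whose moments near the fourth can be controlled. Treating the small and large primes separately in this way is in the spirit of \cite{So09}.

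\begin{proof}[Proof of Theorem \ref{th2}]
We may assume that $\eta$ is small. By monotonicity, we may also assume that $\eps$ is small in terms of $\eta$. Implied constants may depend on $\eta$, but not on $\eps$ unless indicated, and $T$ is large in terms of $\eps$. Put
\[
c=\tfrac12+\eps,\qquad h=\frac{2\pi c}L,\qquad\theta=1-\eps,\qquad a=\frac\eps{C_0},\qquad m=\bigg\lceil\frac{\log(1/\eps)}{\sqrt{\log\log(1/\eps)}}\bigg\rceil,
\]
where $C_0$ is a large absolute constant. As $\eps\to0$,
\begin{equation}\label{msize}
m\log\log m=o\big(\log(1/\eps)\big)\qquad\text{and}\qquad\log(1/\eps)=o(m\log m).
\end{equation}

\smallskip

\emph{The resonator.} Choose smooth functions $\varphi$ and $f$ with values in $[0,1]$ as follows. The function $\varphi$ is supported in $[1/m,2]$, equals $1$ on $[2/m,1]$, and satisfies $\varphi^{(j)}(u)\ll_ju^{-j}$. The function $f$ is supported in $[-1,\theta+\eps^5]$, equals $1$ on $[0,\theta]$, and satisfies $\int_{\mathbb R}|f'|\ll1$ and $\int_{\mathbb R}|f''|\ll\eps^{-5}$. Then $\int_{\mathbb R}|\widehat f|\ll\log(1/\eps)$. Let $M_1(s)$ consist of the terms with $n\le T^{1/4}$ in the Dirichlet series of
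\[
\prod_{T^a<p\le T^{2/m}}\Big(1-\frac{1-\varphi(\nu(p))}{p^s}\Big),
\]
and let
\[
V(s)=\sum_p\frac{\varphi(\nu(p))}{p^s},\qquad M_2(s)=\sum_{j=0}^m\frac{(-V(s))^j}{j!}.
\]
Let $r(n)$ be $f(\nu(n))$ times the coefficient of $n^{-s}$ in $M_1M_2$, so that
\begin{equation}\label{R}
R(s):=\sum_n\frac{r(n)}{n^s}=\int_{\mathbb R}\widehat f(v)\,(M_1M_2)(s-2\pi iv/L)\,dv .
\end{equation}

The real coefficients $r(n)$ are supported on the set $\mathcal N$ of $n\le T^{\theta+\eps^5}$ with no prime factor $\le T^a$. Call $n\in\mathcal N$ \emph{regular} if it is squarefree, $n\le T^\theta$, and the product of its prime factors $\le T^{2/m}$ is at most $T^{1/4}$. An integer in $\mathcal N$ has at most $m$ prime factors exceeding $T^{1/m}$. Hence $|r(n)|\le1$ for squarefree $n$, and $r(n)=\mu(n)$ for regular $n$. Write
\[
\frac{\zeta(s+ih)}{\zeta(s)}R(s+ih)=\sum_n\frac{r_1(n)}{n^s}.
\]
Divisors of regular numbers are regular, so $r_1(n)=\mu(n)$ for regular $n$. For squarefree $n$ we have $|r_1(n)|\le d_3(n)$. For all $n\in\mathcal N$ we have $r(n),r_1(n)\ll_\eps1$.

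\smallskip

\emph{The main term.} We claim that
\begin{equation}\label{Qneg}
\mathcal Q:=\Im\Big(e^{\pi ic}\sum_n\frac{r_1(n)r(n)}{n^{1-ih}}\Big)\le-1 .
\end{equation}
The $n\in\mathcal N$ that are not squarefree contribute $o(1)$. For the other irregular $n$ we bound $\sum d_3(n)/n$, using $\prod_{T^a<p\le T}(1+3/p)\ll a^{-3}$. Those with $n>T^\theta$ contribute $O(\eps^5a^{-4})$, as we see by summing over one prime factor first. For those whose small prime factors have product greater than $T^{1/4}$, Rankin's trick with $\sigma=\frac12m\log m$ gives the bound
\[
\ll a^{-3}e^{-\sigma/4}\exp\Big(3\sum_{p\le T^{2/m}}\frac{e^{\sigma\nu(p)}-1}p\Big)\ll a^{-3}\exp\big(O(m)-\tfrac18m\log m\big).
\]
By \eqref{msize}, both contributions tend to $0$ with $\eps$. Therefore, if $\omega$ denotes Buchstab's function,
\[
\mathcal Q=\sum_{\substack{n\in\mathcal N\\ n\le T^\theta}}\frac{\sin\big(\pi c(1+2\nu(n))\big)}n+O(1)
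=\frac1a\int_a^\theta\omega\Big(\frac ua\Big)\sin\big(\pi c(1+2u)\big)\,du+O(1),
\]
with absolute implied constants. The function $\omega$ tends to a positive limit $\omega_\infty$, and $\omega-\omega_\infty$ is integrable on $[1,\infty)$; see \cite[Chapter III.6]{Ten}. Also
\[
\int_0^\theta\sin\big(\pi c(1+2u)\big)\,du=\frac{\sin(\pi c\theta)\sin(\pi c(1+\theta))}{\pi c}=-3\eps+O(\eps^2).
\]
So $\mathcal Q\le-2\omega_\infty C_0+O(1)$, and \eqref{Qneg} holds once $C_0$ is large enough.

\smallskip

\emph{The residues.} Let
\[
\Phi(\tau)=\frac L{T\sqrt\pi}\int_{5T/4}^{7T/4}e^{-(\tau-u)^2L^2/T^2}\,du .
\]
We integrate
\[
\frac{Z(\tau+h)}{Z(\tau)}\,R(\tfrac12+i\tau+ih)\,R(\tfrac12-i\tau-ih)\,\Phi(\tau)
\]
around a rectangle with horizontal sides on $\Im\tau=\pm1$. The vertical sides are taken within $O(1)$ of $9T/8$ and $15T/8$, at distance $\gg1/L$ from all ordinates. On those sides $\Phi\ll e^{-L^2/100}$ and the other factors are $T^{O(1)}$, by the partial fraction formula for $\zeta'/\zeta$. They are therefore negligible.

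On the lower side, the integrand is
\[
\Psi(\tau)\sum_{n,n'}\frac{r_1(n)\,r(n')\,n'^{\,ih}}{\sqrt{nn'}}\Big(\frac{n'}n\Big)^{i\tau},\qquad
\Psi(\tau)=\Phi(\tau)\,\frac{\chi(\frac12+i\tau+ih)^{-1/2}}{\chi(\frac12+i\tau)^{-1/2}},
\]
and the absolute values of the terms sum to $T^{O(1)}$. Stirling's formula gives $\Psi=(e^{\pi ic}+O(1/L))\Phi$ and $\Psi^{(j)}\ll_j(L/T)^j$. For $n\ne n'$ we have $|\log(n'/n)|\gg T^{-1+\eps/2}$, so repeated integration by parts disposes of these terms. The integrand is real on the real axis. By reflection and \eqref{Qneg},
\begin{equation}\label{res}
\pi\sum\operatorname{Res}=\big(\mathcal Q+o(1)\big)\frac T2\le-\frac T3 .
\end{equation}

Let $\mathcal B$ consist of the $\gamma\in(T,2T]$ that are an endpoint of a spacing less than $h$. At any other $\gamma$ in the rectangle, the zero is simple and $Z(\gamma+h)/Z'(\gamma)\ge0$, so the residue is nonnegative. Now take the union of the open discs of radius $h/2$ about the points of $\mathcal B$. Inside the rectangle, this union contains no other ordinates, and its boundary stays at distance at least $h/2$ from every ordinate. We integrate around the part of the union lying in the rectangle. With $R^*(\gamma)=\max_{|\alpha|\le10}|R(\rho+\alpha/L)|$, we deduce from \eqref{res} that
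\begin{equation}\label{bad}
TL\ll\sum_{\gamma\in\mathcal B}H(\gamma)\,R^*(\gamma)^2 .
\end{equation}

\smallskip

\emph{The moments of $R$.} Let $\|\cdot\|_q$ be the $L^q$ norm on the line $s=\frac12+w/L+it$, for normalized Lebesgue measure on $T/2\le t\le3T$. Our bounds are uniform for real $|w|\le11$. The mean value theorem for Dirichlet polynomials gives $\|M_1\|_4^4\ll a^{-4}$ and $\|M_1\|_6^6\ll a^{-9}$. By interpolation,
\begin{equation}\label{M1}
\|M_1\|_{4+3\eta}\ll\eps^{-1-O(\eta)}.
\end{equation}
Here and below, the constant in $O(\eta)$ is absolute.

Next put $\psi(u)=\varphi(u)e^{-wu}/u$. The explicit formula gives
\[
V(s)=-\sum_\rho\int_0^\infty\psi(u)\,e^{i(\gamma-t)Lu}\,du+O(\log m),
\]
where the error term accounts for the prime powers, the pole, and the trivial zeros. Since $\int|\psi|\ll\log m$ and $\int|\psi''|\ll m^2$, we obtain
\[
V(s)\ll(\log m)\Big(1+\sum_{|j|\le\sqrt T}\frac{n(t+2\pi mj/L,\,m)}{1+j^2}\Big).
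\]
For $q\in\mathbb N$, applying \eqref{count} with $k=qm$ now gives $\|V\|_{qm}\le Cqm\log m$, with $C$ absolute. Hence, by \eqref{msize},
\begin{equation}\label{M2}
\|M_2\|_q\le\sum_{j=0}^m\frac{(Cqm\log m)^j}{j!}\le(Ceq\log m)^m\ll_q\eps^{-\eta}.
\end{equation}
The range $|v|>\sqrt T$ in \eqref{R} is negligible. So \eqref{M1}, \eqref{M2}, and the inequalities of H\"older and Minkowski show that
\[
\int_{T-1}^{2T+1}|R(\tfrac12+w/L+it)|^{4+2\eta}\,dt\ll T\eps^{-4-O(\eta)} .
\]
By subharmonicity, $R^*(\gamma)^{4+\eta}$ is at most the area integral of $|R(\rho+\alpha/L)|^{4+\eta}$ over $|\alpha|\le11$. Summing over $\gamma$ introduces as a weight the number of ordinates within $11/L$ of $t$. All moments of this weight are bounded, by \eqref{count}. One more application of H\"older's inequality gives
\[
\sum_{T<\gamma\le2T}R^*(\gamma)^{4+\eta}\ll TL\,\eps^{-4-O(\eta)} .
\]

Finally, define $q$ by $\frac12+\frac2{4+\eta}+\frac1q=1$. By \eqref{bad}, H\"older's inequality, and Proposition \ref{prop2}(b),
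\[
TL\ll|\mathcal B|^{1/2}\,(TL)^{1/2}\,\eps^{-2-O(\eta)} .
\]
Thus $|\mathcal B|\gg\eps^{4+O(\eta)}TL$. A spacing has two endpoints, so $D(\frac12+2\eps,2T)\gg\eps^{4+O(\eta)}$ for large $T$. The theorem follows on renaming $\eps$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
At most $(2\beta+o(1))N(T)$ of the spacings up to height $T$ have a multiple zero as an endpoint. By Theorem \ref{th2} there is a $c_\eta>0$ such that
\[
\liminf_{T\to\infty}D_s(\tfrac12+\eps,T)\ge c_\eta\eps^{4+\eta}-2\beta\qquad(0<\eps\le\tfrac12).
\]
Let $\eps_1=(2\beta/c_\eta)^{1/(4+\eta)}$. If $\eps_1<\frac12$, this gives $\mu_{D_s}\le\frac12+\eps_1$. If $\eps_1\ge\frac12$, the same bound follows from Theorem \ref{th1}.
\end{proof}

\end{document}
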